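# Ornstein–Zernike asymptotics for subcritical random-cluster models without skeletons, cone points or transfer operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Campanino, Ioffe and Velenik on the two-point function of subcritical random-cluster models. It covers every dimension, every $q\ge1$ and finite-range interactions. It is uniform in the direction and gives analyticity of the prefactor and of the inverse correlation length. A telescoping product yields an exact renewal equation. The mass gap then follows from a union bound and one local modification. Strict convexity of the Wulff shape and the invariance principle follow from the same equation.

## 1. Introduction

### 1.1 Setting and results

Let $(J_x)_{x\in\mathbb Z^d}$ be nonnegative and finitely supported, with $J_x=J_{-x}$, and with $J_x>0$ when $|x|=1$. A *bond* is a pair $e=\{v,w\}$ with $J_{w-v}>0$. Fix $\beta>0$ and $q\ge1$, and consider the random-cluster model with $p_e=1-e^{-2\beta J_{w-v}}$.

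As in [CIV08], we assume exponential decay for the wired measures on $\Lambda_N=\{-N,\dots,N\}^d$:
$$\mathbb P^{\mathrm w}_{\Lambda_N}(0\leftrightarrow\mathbb Z^d\setminus\Lambda_N)\le Ce^{-cN}.\tag{H}$$
This holds for $\beta<\hat\beta_c$ in the notation of [CIV08]. By [DRT], it holds for every subcritical $\beta$.

Under (H) there is a unique infinite-volume measure $\mathbb P$. It is translation invariant and its clusters are finite. Let $\mathcal C$ be the vertex set of the cluster of $0$, and put
$$G(x)=\mathbb P(0\leftrightarrow x),\qquad \xi(x)=-\lim_{k\to\infty}\tfrac1k\log G(\lfloor kx\rfloor).$$
The FKG inequality gives $G(x+y)\ge G(x)G(y)$. Together with (H), this shows that $\xi$ is a norm and that $G\le e^{-\xi}$. The norm $\xi$ is the support function of the *Wulff shape*
$$\mathbf K=\{t\in\mathbb R^d:\ t\cdot x\le\xi(x)\text{ for all }x\}.$$

We prove Theorems A, B and C of [CIV08], all under (H). The first is the main result.

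**Theorem A.** *The function $\xi$ is positive and analytic on $\mathbb S^{d-1}$. There is a positive analytic function $\Psi$ on $\mathbb S^{d-1}$ such that, uniformly as $|x|\to\infty$,*
$$G(x)=\frac{\Psi(x/|x|)}{|x|^{(d-1)/2}}\,e^{-\xi(x)}\bigl(1+O(|x|^{-1/2})\bigr).$$

**Theorem B.** *The sets $\mathbf K$ and $\{\xi\le1\}$ are strictly convex and have analytic boundaries. The principal curvatures of $\partial\mathbf K$ are bounded below by a positive constant.*

**Theorem C.** *Let $\nu\in\mathbb S^{d-1}$, and let $v^\perp$ denote the projection of $v$ on $\nu^\perp$. Under $\mathbb P(\,\cdot\mid0\leftrightarrow\lfloor k\nu\rfloor)$, the set*
$$\{(v\cdot\nu/k,\ v^\perp/\sqrt k):v\in\mathcal C\}$$
*converges in law, for the Hausdorff distance, to the graph of a Brownian bridge on $[0,1]$. The covariance matrix of the bridge is the second fundamental form of $\partial\mathbf K$ at the point with outer normal $\nu$.*

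In [CIV08], Theorem C is phrased for a polygonal line within distance $O(\log k)$ of the cluster. We state it for the cluster itself. We do not revisit the applications in [CIV08] to exit probabilities and to planar Potts interfaces.

### 1.2 Previous proofs

For Bernoulli percolation, the asymptotics were proved along the axes in [CCC] and in all directions in [CI]. The Ising model was treated in [CIV03], and the general case in [CIV08]. That proof has two parts.

1. The cluster is coarse-grained into a tree skeleton, which is split into a trunk and branches and controlled by a surcharge functional. Cone points are then produced successively for the trunk, the tree and the cluster.
2. The pieces between cone points are dependent. They are analysed through a Ruelle operator on a countable alphabet, using the spectral theory and local limit theorem of [CIV03].

Ott and Velenik [OV] replaced the second part by a random walk with independent steps, constructed on top of the first part. To my knowledge, that combination is the simplest existing route in general dimension.

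Skeletons and cone points remain in use [AOV, AK], as does the Ruelle operator [DG]. Different methods exist for the planar model [DM] and for finite connections in supercritical Bernoulli percolation [FH].

### 1.3 What is new

The theorems are known, and the contribution is the proof. It replaces both parts above by three short arguments.

* **An exact renewal equation comes first** (Section 3). After ordering $\mathbb Z^d$ linearly, we write the dependence in the model as a product over pairs of vertices. Expanding the product gives a renewal equation with nonnegative terms. No information about the shape of clusters is needed.
* **A union bound replaces the skeleton** (Lemma 4). We need only that the cluster has bounded width in half of a fixed family of bands.
* **One local modification gives the mass gap** (Lemma 5). It removes the geometric obstructions to renewal and the dependence at the same time. A differential inequality turns it into an exponential bound.

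A residue and a Gaussian integral then give Theorem A. No result of Ornstein–Zernike theory is used. From the random-cluster model we need only the facts above, the domain Markov property, the FKG inequality and comparison of boundary conditions [G].

Several ideas have precedents. Renewal at hyperplanes appears in [CCC]. Tilting by $t\in\partial\mathbf K$ and describing $\partial\mathbf K$ as a level set come from [I, CI]. Expanding a dependent weight into nonnegative terms to obtain independence is the idea of [OV], where it is applied to cone-confined pieces. An a priori volume bound is also the starting point of [AK]. Lemma 5 is in the spirit of Kesten's pattern theorem [K] and of [AG]. Lemma 1 is standard, and its part (b) is a variant of [CIV08, Proposition 2.1]; we include the proofs.

## 2. Preliminaries

We write $\|x\|=\xi(x)$. Distances, diameters and the balls $\mathbb B(y,\ell)$ refer to this norm. Let $\rho$ be the largest length of a bond. The positive constants $c,C$ may change from line to line.

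For finite $V\subset\mathbb Z^d$, let $I_V$ be the event that all bonds touching $V$ are closed. Put
$$Z(V)=\mathbb P(I_V),\qquad z=Z(\{0\}),\qquad \mathbb P_V=\mathbb P(\,\cdot\mid I_V).$$
Each $\mathbb P_V$ satisfies the FKG inequality, so $\mathbb P_V$ decreases stochastically as $V$ grows. If we condition on a family of clusters whose union is $V$, the bonds not touching $V$ have law $\mathbb P_V$, by the Markov property.

Let $r_e=p_e/(1-p_e)$. For a finite connected graph $(V,E)$ of bonds,
$$\mathbb P\bigl((V,E)\text{ is a cluster}\bigr)=q^{1-|V|}\,Z(V)\prod_{e\in E}r_e .\tag{1}$$
Indeed, closing the bonds of $E$ turns one cluster into $|V|$ isolated vertices.

Let $\mathrm{Arm}(y,\ell)$ be the event that $y$ is connected to a vertex at distance at least $\ell$. For $\ell\ge1$,
$$\mathbb P(\mathrm{Arm}(y,\ell))\le C\ell^de^{-\ell},\tag{2}$$
$$\mathbb P\bigl(\mathrm{Arm}(y,\ell)\mid\text{bonds not inside }\mathbb B(y,\ell)\bigr)\le Ce^{-c\ell}.\tag{3}$$
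The first bound follows from $G\le e^{-\xi}$. The second follows from (H) and comparison of boundary conditions.

**Lemma 1.** (a) *We have $\mathbb P(|\mathcal C|\ge m)\le Ce^{-cm}$ for all $m$.*

(b) *Let $L$ be large enough. Let $\Omega_1,\dots,\Omega_k\subset\mathbb Z^d$ have diameters at most $20L$ and mutual distances at least $L/2$. If each $\mathcal A_i$ is an increasing event depending on the bonds inside $\Omega_i$, then*
$$\mathbb P\Bigl(\bigcap_i\mathcal A_i\Bigr)\le\prod_i2\,\mathbb P(\mathcal A_i).$$

*Proof.* (a) Tile $\mathbb Z^d$ by cubes whose side $N$ exceeds the range of $J$. Call a cube *bad* if it contains a vertex $y$ connected to the complement of $y+\Lambda_N$. Among any $k$ cubes, at least $k/5^d$ have the same index modulo $5$. By (H) and successive conditioning, the $k$ cubes are all bad with probability at most $(CN^de^{-cN})^{k/5^d}$, for large $N$.

If $|\mathcal C|\ge m>|\Lambda_N|$, all cubes meeting $\mathcal C$ are bad. They form a connected family (corner contacts allowed) of $k\ge m/N^d$ cubes, one of which contains $0$. There are at most $C^k$ such families, with $C$ depending only on $d$. Take $N$ large and sum over $k$.

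(b) Put $\Omega=\bigcup_{i\ge2}\Omega_i$ and $\mathcal B=\bigcap_{i\ge2}\mathcal A_i$. An open path from $\Omega_1$ to $\Omega$ visits a vertex $y$ whose distance to $\Omega_1$ lies in $[L/4,L/4+\rho]$. Then $\mathrm{Arm}(y,L/5)$ occurs, and $\mathbb B(y,L/5)$ is disjoint from $\Omega_1\cup\Omega$. By (3),
$$\mathbb P(\Omega_1\leftrightarrow\Omega\mid\mathcal A_1\cap\mathcal B)\le CL^de^{-cL}\le\tfrac12 .$$
Now condition on the clusters meeting $\Omega$, which determine $\mathcal B$. If their union $V$ misses $\Omega_1$, the conditional probability of $\mathcal A_1$ is $\mathbb P_V(\mathcal A_1)\le\mathbb P(\mathcal A_1)$. Hence
$$\mathbb P(\mathcal A_1\cap\mathcal B)\le2\,\mathbb P(\mathcal A_1\cap\mathcal B\cap\{\Omega_1\not\leftrightarrow\Omega\})\le2\,\mathbb P(\mathcal A_1)\mathbb P(\mathcal B).$$
Conclude by induction. ∎

## 3. An exact renewal equation

Fix $t\in\partial\mathbf K$, and call $h(v)=t\cdot v$ the *height* of $v$. Note that $|h(v)|\le\|v\|$. Order $\mathbb Z^d$ by height, breaking ties lexicographically. This total order $\prec$ is translation invariant. Intervals of vertices, such as $[0,x]$ and $(v,w)$, refer to it.

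Let $V$ be finite and let $v\prec w$ belong to $V$. With $U=V\cap(v,w)$, define $g_V(v,w)$ by
$$1+g_V(v,w)=\frac{\mathbb P_{U\cup\{v\}}(I_{\{w\}})}{\mathbb P_U(I_{\{w\}})}.$$

**Lemma 2.** *We have $0\le g_V(v,w)\le Ce^{-\|w-v\|}$ and*
$$Z(V)=z^{|V|}\prod_{v\prec w\text{ in }V}\bigl(1+g_V(v,w)\bigr).\tag{4}$$

*Proof.* For fixed $w$, the product over $v$ telescopes to $z^{-1}\mathbb P_{\{v\in V:\,v\prec w\}}(I_{\{w\}})$. Multiplying over $w$ gives (4) by the chain rule. Monotonicity of $\mathbb P_U$ in $U$ gives $g_V\ge0$.

For the upper bound, condition under $\mathbb P_U$ on the cluster of $v$, with vertex set $X$. If $w\notin X$, the conditional probability of $I_{\{w\}}$ is $\mathbb P_{U\cup X}(I_{\{w\}})\ge\mathbb P_{U\cup\{v\}}(I_{\{w\}})$. Since $\mathbb P_U(v\leftrightarrow w)\le G(w-v)$, we get
$$1+g_V(v,w)\le\frac1{1-G(w-v)}\le1+Ce^{-\|w-v\|}.\qquad∎$$

A *diagram* is a triple $\gamma=(V,E,\Gamma)$, where $(V,E)$ is a finite connected graph of bonds and $\Gamma$ is any set of pairs of distinct vertices of $V$. We call the elements of $\Gamma$ *links*. The weight of $\gamma$ is
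$$W(\gamma)=(z/q)^{|V|-1}\prod_{e\in E}r_e\prod_{\{v\prec w\}\in\Gamma}g_V(v,w).$$
It is nonnegative and translation invariant. Expanding the product in (4) and using (1) gives
$$z\sum_\Gamma W(V,E,\Gamma)=\mathbb P\bigl((V,E)\text{ is a cluster}\bigr).\tag{5}$$

A pair $\{v,w\}$ *jumps over* $u$ if $v\prec u\prec w$. A vertex $u\in V$ is a *cut* of $\gamma$ if no bond of $E$ and no link of $\Gamma$ jumps over it.

At a cut $u$, the diagram splits into its part $\gamma^-$ on $\{v\preceq u\}$ and its part $\gamma^+$ on $\{v\succeq u\}$. Both are connected, because a path can change sides only at $u$. Since $g_V(v,w)$ depends only on $V\cap[v,w]$,
$$W(\gamma)=W(\gamma^-)\,W(\gamma^+).$$
Conversely, any diagram with maximum $u$ can be glued to any diagram with minimum $u$.

Define four functions of $y\in\mathbb Z^d$ as the total weights of the following sets of diagrams.

| Function | Diagrams | No cut in |
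|---|---|---|
| $D(y)$ | containing $0$ and $y$ | $[0,y]$ |
| $A(y)$ | containing $0$, with maximum $y$ | $[0,y)$ |
| $F(y)$ | with minimum $0$ and maximum $y\succ0$ | $(0,y)$ |
| $B(y)$ | with minimum $0$, containing $y$ | $(0,y]$ |

For $y\prec0$ the intervals are empty, and $A$, $F$, $B$ vanish. Splitting each diagram containing $0$ and $x$ at all its cuts in $[0,x]$ gives the renewal equation
$$G=z\,(D+A*R*B),\qquad R=\sum_{k\ge0}F^{*k}.\tag{6}$$
The diagrams consisting of one vertex or one bond show that
$$A(0),B(0)\ge1,\qquad F(e)>0\ \text{ for each of the $d$ unit vectors }e\succ0.\tag{7}$$

## 4. The mass gap

Let $H(x)$ be the total weight of the diagrams that contain $0$ and $x$ and have no cut in $(0,x)$. Each of $D,A,F,B$ is at most $H$.

**Proposition 3.** *There is $\eta>0$ such that $H(x)\le Ce^{-h(x)-\eta\|x\|}$ for all $x$.*

Let $L$ be a large constant. Suppose for now that $h(x)\ge10L$, and put $n=\lfloor h(x)/(10L)\rfloor$. For $0\le j<n$, define the *band*
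$$S_j=\{v:|h(v)-m_j|\le L\},\qquad m_j=(10j+5)L .$$
Call $j$ *thin* for a set $V$ if $V\cap S_j$ has diameter at most $26L$. Call $V$ *regular* if $|V|\le MLn$ and at least $n/2$ indices are thin, where $M$ is another constant.

### 4.1 Half of the bands are thin

**Lemma 4.** *One can choose $M$ and $L$, independently of $x$, so that*
$$b(x):=\mathbb P(0\leftrightarrow x,\ \mathcal C\text{ is not regular})\le Ce^{-10.4\,Ln}.$$

*Proof.* The constants in this proof do not depend on $L$. By Lemma 1(a), we can fix $M$ so that $\mathbb P(|\mathcal C|>MLn)\le Ce^{-11Ln}$.

Suppose now that $0\leftrightarrow x$, that $|\mathcal C|\le MLn$, and that more than $n/2$ indices are not thin. We find one long arm for every $j$, and an extra arm for every $j$ that is not thin.

Take an open path from $0$ to $x$, and let $a_j$ be its last vertex of height at most $10jL$. Then $h(a_j)>10jL-\rho$. The continuation of the path joins $a_j$ to distance at least $9L$ inside
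$$\Omega_j=\mathbb B(a_j,9L+\rho)\cap\{h\ge10jL-\rho\}.$$
If $j$ is not thin, there is $a_j'\in\mathcal C\cap S_j$ with $\|a_j'-a_j\|>13L$. This vertex is joined to distance at least $3L$ inside
$$\Omega_j'=\mathbb B(a_j',3L+\rho).$$

The heights in $\Omega_j\cup\Omega_j'$ lie in $[10jL-\rho,\,(10j+9)L+\rho]$. Together with $\|a_j'-a_j\|>13L$, this shows that all these regions are at mutual distance at least $L-2\rho\ge L/2$. For given points $a_j,a'_j$, Lemma 1(b) and (2) therefore bound the probability of all these arms by
$$(CL^d)^{2n}e^{-9Ln-3Ln/2}=(CL^d)^{2n}e^{-10.5\,Ln}.$$

It remains to count the possible sets of points; their labels can be read from their heights. Walk around a spanning tree of $\mathcal C$, starting from $y_0=0$. This lists the points as $y_1,\dots,y_{2n}$, with the last one repeated if necessary, in such a way that
$$\sum_i\|y_i-y_{i-1}\|\le2\rho MLn.$$
The number of sequences satisfying this inequality is at most
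$$e^{2\rho Mn}\Bigl(\sum_{y\in\mathbb Z^d}e^{-\|y\|/L}\Bigr)^{2n}\le(CL^d)^{2n}.$$
The union bound gives $(CL^d)^{4n}e^{-10.5Ln}$, which is at most $e^{-10.4Ln}$ for large $L$. ∎

From now on $M$ and $L\ge\max(1,4\rho)$ are fixed, and constants may depend on them.

### 4.2 Creating one cut

Let $Q$ be a lattice cube centred at $0$ that contains $\mathbb B(0,26L)$, and put $\ell=\rho+\max_{v\in Q}\|v\|$. A pair $v\prec w$ is *near $j$* if the real interval $[h(v),h(w)]$ meets $[m_j-\ell,m_j+\ell]$. Define
$$\sigma_j(V)=\sum_{\substack{v\prec w\text{ in }V\\ \text{near }j}}e^{-\|w-v\|/2}.$$
A pair is near at most $C(1+\|w-v\|)$ indices, so $\sum_j\sigma_j(V)\le C|V|$. For regular $V$, this sum is at most $C_0n$ for a fixed constant $C_0$.

Call $j$ *good* if it is thin and $\sigma_j(V)\le4C_0$. By Markov's inequality, a regular set has at least $n/4$ good indices.

Let $\mathcal D$ be the set of diagrams containing $0$ and $x$. For $\gamma\in\mathcal D$, let $N(\gamma)$ be the number of bands that contain a cut, and put
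$$W_s(\gamma)=W(\gamma)e^{-sN(\gamma)}.$$

**Lemma 5.** *Uniformly in $x$, $j$ and $s\in[0,1]$,*
$$\sum_{\gamma\in\mathcal D:\ j\text{ is good}}W_s(\gamma)\ \le\ C\sum_{\gamma\in\mathcal D:\ S_j\text{ contains a cut}}W_s(\gamma).$$

*Proof.* Let $j$ be good for $\gamma=(V,E,\Gamma)$. Since $E$ connects $0$ to $x$, there is $u\in V$ with $|h(u)-m_j|\le\rho$. Take the smallest such $u$, and put $Q_u=u+Q$. Thinness gives $V\cap S_j\subset Q_u$. All heights in $Q_u$ are within $\ell$ of $m_j$.

Define $\gamma'=(V',E',\Gamma')$ by three operations:

1. Add all vertices and all nearest-neighbour bonds of $Q_u$.
2. Delete every bond that jumps over $u$.
3. Delete the set $\Delta$ of all links near $j$.

*The result is in $\mathcal D$ and has a cut at $u$.* A bond of $E$ that jumps over $u$ has both ends in $V\cap S_j\subset Q_u$. So it suffices, for connectedness, to check that $Q_u$ is connected in $E'$.

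From any $v\preceq u$ in $Q_u$, decreasing unit steps lead to the smallest corner of $Q_u$. From any $v\succeq u$, increasing unit steps lead to the largest corner. None of these steps jumps over $u$, and both statements apply to $u$ itself. Thus $Q_u$ is connected.

Every link that jumps over $u$ is near $j$, so $u$ is a cut of $\gamma'$.

*Change of weight.* Vertices and bonds change only inside $Q_u$. No vertex of $Q_u$ lies between the ends of a surviving link, so these links keep their weights. Hence
$$W(\gamma)\le C\,W(\gamma')\prod_{\{v\prec w\}\in\Delta}g_V(v,w).$$
A new cut is either a new vertex or a vertex that a deleted bond or link jumped over. Its height is therefore within $\ell+\sum_\Delta\|w-v\|$ of $m_j$. The centres of the bands are $10L$ apart, so
$$N(\gamma')\le N(\gamma)+C+\tfrac12\sum_\Delta\|w-v\|.$$
With Lemma 2, these two bounds give
$$W_s(\gamma)\le C\,W_s(\gamma')\prod_{\{v,w\}\in\Delta}Ce^{-\|w-v\|/2}.\tag{8}$$

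*Summing over preimages.* Fix $\gamma'$ in the image of the map. The set $V'\cap S_j$ has at most $|Q|$ elements, so there are at most $|Q|$ possibilities for $u$. Given $u$, there are boundedly many possibilities for $(V,E)$, since it differs from $(V',E')$ only inside $Q_u$. Given $(V,E)$, the diagram $\gamma$ is determined by $\Delta$.

The sum over $\Delta$ of the product in (8) is at most
$$\prod_{\substack{v\prec w\text{ in }V\\ \text{near }j}}\bigl(1+Ce^{-\|w-v\|/2}\bigr)\le e^{C\sigma_j(V)}\le e^{4CC_0}.$$
So the preimages of $\gamma'$ have total $W_s$-weight at most $CW_s(\gamma')$. Summing over $\gamma'$ proves the lemma. ∎

### 4.3 Proof of Proposition 3

Let $f(s)=z\sum_{\gamma\in\mathcal D}W_s(\gamma)$, a polynomial in $e^{-s}$. By (5),
$$f(0)=G(x)\le e^{-h(x)},$$
and the diagrams whose vertex set is not regular contribute at most $b(x)$ to $f(s)$. Summing Lemma 5 over $j$ gives
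$$\frac n4\bigl(f(s)-b(x)\bigr)\le Cz\sum_{\gamma\in\mathcal D}N(\gamma)W_s(\gamma)=-Cf'(s).$$
Thus $e^{cns}(f(s)-b(x))$ is nonincreasing on $[0,1]$ for some $c>0$.

The diagrams counted by $H(x)$ have $N=0$. By Lemma 4 and $10Ln\ge h(x)-10L$,
$$zH(x)\le f(1)\le b(x)+e^{-cn}e^{-h(x)}\le Ce^{-(1+\kappa)h(x)}$$
for some $\kappa>0$. The resulting bound on $H$ also holds when $h(x)<10L$, because $zH\le1$.

We also have $zH(x)\le G(x)\le e^{-\|x\|}$. Take the geometric mean of the two bounds with exponents $1-\eta$ and $\eta$, where $\eta=\kappa/(1+\kappa)$. ∎

## 5. Proofs of Theorems A and B

Write $\hat F(\zeta)=\sum_yF(y)e^{\zeta\cdot y}$, and likewise for the other functions. By Proposition 3, $\hat D,\hat A,\hat F,\hat B$ are holomorphic when $\operatorname{Re}\zeta$ lies in a neighbourhood of $t$. We work inside that neighbourhood. When $d=1$, the transverse variables below are simply absent.

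### 5.1 The Wulff shape

Put $\mu=\nabla\hat F(t)$. Since $h\ge0$ on the support of $F$, (7) gives
$$t\cdot\mu=\sum_yh(y)F(y)e^{h(y)}>0.$$
It also shows that the Hessian $\nabla^2\hat F(t)=\sum_yyy^{\mathsf T}F(y)e^{h(y)}$ is positive definite.

For real $\tau$, the series $\hat G(\tau)$ converges in the interior of $\mathbf K$, because $G\le e^{-\xi}$. It diverges outside $\mathbf K$, by the definition of $\xi$. For $\tau$ near $t$, (6) and (7) show that it converges exactly when $\hat F(\tau)<1$.

By continuity $\hat F(t)=1$. Since $\mu\ne0$, near $t$ we have
$$\mathbf K=\{\hat F\le1\},\qquad\partial\mathbf K=\{\hat F=1\}.$$
So $\partial\mathbf K$ is analytic near $t$, with outer normal $\mu/|\mu|$ at $t$. Its second fundamental form there is
$$\Sigma=|\mu|^{-1}\,\nabla^2\hat F(t)\big|_{\mu^\perp},\tag{9}$$
which is positive definite.

The point $t$ was arbitrary and $\partial\mathbf K$ is compact. Hence the curvatures are bounded below, $\mathbf K$ is strictly convex, and the Gauss map is an analytic diffeomorphism. Denote its inverse by $\nu\mapsto t(\nu)$.

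Then $\xi(x)=t(x/|x|)\cdot x$ is analytic away from $0$, with gradient $t(x/|x|)$. At $\nu=\mu/|\mu|$, its Hessian equals $\Sigma^{-1}$ on $\nu^\perp$ and has kernel $\mathbb R\nu$. So $\{\xi\le1\}$ is also strictly convex with analytic boundary. This proves Theorem B and the first sentence of Theorem A.

### 5.2 The asymptotic formula

Keep $t$ fixed, and consider those $x$ for which $\tau=t(x/|x|)$ is close to $t$. Thus $\xi(x)=\tau\cdot x$. After permuting and reflecting coordinates we may assume $\mu_1>0$, so that $x_1\ge c|x|$. Write $\zeta=(\zeta_1,\zeta')$, with $\zeta_1$ taken modulo $2\pi i$.

**Locating the pole.** For $a\in\mathbf K$ near $t$ and $\vartheta\in[-\pi,\pi]^d$,
$$\operatorname{Re}\bigl(1-\hat F(a+i\vartheta)\bigr)=1-\hat F(a)+\sum_yF(y)e^{a\cdot y}\bigl(1-\cos(\vartheta\cdot y)\bigr).\tag{10}$$
By (7), this is positive unless $a\in\partial\mathbf K$ and $\vartheta=0$.

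For small $\delta>0$, the only zero of $1-\hat F(\cdot,t')$ in the strip $|\operatorname{Re}\zeta_1-t_1|\le\delta$ is therefore the simple zero $t_1$. By compactness and the implicit function theorem, there is $\varepsilon>0$ with the following property. For $|\zeta'-t'|\le2\varepsilon$, the function $1-\hat F(\cdot,\zeta')$ has exactly one zero $\varphi(\zeta')$ in this strip. The zero is simple, lies in the interior of the strip, and is analytic in $\zeta'$.

For real arguments, the graph of $\varphi$ is a piece of $\partial\mathbf K$, and $x$ is an outer normal to it at $\tau$. Hence
$$\varphi(\tau')=\tau_1,\qquad x_1\nabla\varphi(\tau')=-x',$$
and $\Theta_\tau=-\nabla^2\varphi(\tau')$ is positive definite. For $\theta\in\mathbb R^{d-1}$ with $|\theta|\le\varepsilon$, Taylor's formula gives
$$\psi_\tau(\theta):=\varphi(\tau'+i\theta)-\tau_1-i\theta\cdot\nabla\varphi(\tau')=\tfrac12\theta\cdot\Theta_\tau\theta+O(|\theta|^3).$$
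Decrease $\varepsilon$ so that $\operatorname{Re}\psi_\tau(\theta)\ge c|\theta|^2$ whenever $|\theta|\le\varepsilon$ and $|\tau-t|\le\varepsilon$.

By (10) and compactness, there is $\delta'\in(0,\min(\delta,\varepsilon))$ such that $\hat F(\zeta_1,\tau'+i\theta)\ne1$ whenever
$$t_1-\delta\le\operatorname{Re}\zeta_1\le t_1+\delta',\qquad|\tau-t|\le\delta',\qquad\theta\in[-\pi,\pi]^{d-1},\quad|\theta|\ge\varepsilon.$$
Finally, restrict $\tau$ to a neighbourhood of $t$ so small that

* $|\tau-t|\le\delta'/2$;
* $(t_1-\delta,\tau')$ is interior to $\mathbf K$;
* Proposition 3 gives $D(x)\le Ce^{-\xi(x)-c|x|}$.

**Moving the contour.** With $\zeta'=\tau'+i\theta$, Fourier inversion gives
$$(A*R*B)(x)=\int_{[-\pi,\pi]^{d-1}}\frac{d\theta}{(2\pi)^{d-1}}\oint_{\operatorname{Re}\zeta_1=t_1-\delta}\frac{d\zeta_1}{2\pi i}\ \frac{\hat A(\zeta)\hat B(\zeta)}{1-\hat F(\zeta)}\,e^{-\zeta\cdot x}.$$
Move the inner contour to $\operatorname{Re}\zeta_1=t_1+\delta$ if $|\theta|\le\varepsilon$, and to $\operatorname{Re}\zeta_1=t_1+\delta'$ otherwise. On the new contours the integrand is $O(e^{-\xi(x)-\delta'x_1/2})$. A pole is crossed only in the first case. By (6),
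$$e^{\xi(x)}G(x)=\int_{|\theta|\le\varepsilon}\frac{d\theta}{(2\pi)^{d-1}}\ \alpha(\tau'+i\theta)\,e^{-x_1\psi_\tau(\theta)}+O(e^{-c|x|}),$$
where
$$\alpha(\zeta')=z\,\frac{\hat A\hat B}{\partial_1\hat F}\bigl(\varphi(\zeta'),\zeta'\bigr).$$
The function $\alpha$ is analytic, and it is positive at real arguments by (7).

The last integrand differs from $\alpha(\tau')e^{-x_1\theta\cdot\Theta_\tau\theta/2}$ by at most $C(|\theta|+x_1|\theta|^3)e^{-cx_1|\theta|^2}$. Integrating gives the formula of Theorem A, with
$$\Psi(\nu)=\frac{\alpha(\tau')}{(2\pi\nu_1)^{(d-1)/2}\sqrt{\det\Theta_\tau}},\qquad\tau=t(\nu).$$

This function is positive and analytic, and the error is uniform, on a neighbourhood of $\mu/|\mu|$. Finitely many such neighbourhoods cover the sphere. The local definitions of $\Psi(\nu)$ agree on overlaps, since each is the limit of $|x|^{(d-1)/2}e^{\xi(x)}G(x)$ as $|x|\to\infty$ with $x/|x|\to\nu$. Theorem A is proved. ∎

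## 6. Proof of Theorem C

Take $t=t(\nu)$ and $x=\lfloor k\nu\rfloor$. Give each diagram containing $0$ and $x$ the probability $zW(\gamma)/G(x)$. By (5), its vertex set has the law of the conditioned cluster.

**The random walk.** In the decomposition (6), multiply the weight of each piece by $e^{h(y)}$, where $y$ is its argument in the table of Section 3. Since $\hat F(t)=1$, this makes the weights of the middle pieces a probability law. The displacements of independent middle pieces define a random walk $X$ with drift $\mu=|\mu|\nu$.

The walk is strictly increasing for $\prec$, so it hits $y$ with probability $\pi(y)=R(y)e^{h(y)}$. The computation of Section 5.2, with $\hat A\hat B$ replaced by $1$, gives
$$\pi(y)=\bigl(\Psi_0(y/|y|)+o(1)\bigr)\,|y|^{-(d-1)/2}\,e^{h(y)-\xi(y)}\tag{11}$$
for directions near $\nu$, with $\Psi_0$ positive and continuous. By Section 5.1, in these directions,
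$$\xi(y)-h(y)=\frac{y^\perp\cdot\Sigma^{-1}y^\perp}{2\,y\cdot\nu}+O\Bigl(\frac{|y^\perp|^3}{|y|^2}\Bigr).\tag{12}$$

**The pieces are small.** By Proposition 3, Lemma 1(a) and (5), the pieces with argument $y$ and at least $m$ vertices have total weight at most
$$C\min\bigl(e^{-h(y)-\eta\|y\|},\,e^{-cm}\bigr)\le Ce^{-h(y)-c'\|y\|-c'm}.$$
Thus all tilted weights have exponential tails in the number of vertices. We have $\pi\le1$, and $e^{h(x)}G(x)\ge ck^{-(d-1)/2}$ by Theorem A. So, with probability tending to one, there is a cut in $[0,x]$ and both end pieces have at most $\log^2k$ vertices.

Condition on such end pieces. The middle pieces then form an independent sequence conditioned on $X$ hitting a point $y=k\nu+O(\log^2k)$, and stopped at the hitting time $\mathcal N$. By (11) and (12), the conditioning event has probability at least $ck^{-(d-1)/2}$.

Put $T=k/|\mu|$. Without the conditioning, union and Chernoff bounds show that the following statements fail with probability smaller than every power of $k$:

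* each of the first $2T$ pieces has at most $\log^2k$ vertices;
* $|X_m-m\mu|\le k^{2/3}$ for all $m\le2T$.

They therefore hold with conditional probability tending to one. In that case $\mathcal N=T+O(k^{2/3})$, and the rescaled cluster is at Hausdorff distance $o(1)$ from
$$\{(m/T,\ X_m^\perp/\sqrt k):0\le m\le\mathcal N\}.$$

**Convergence to the bridge.** Fix $a\in(0,1)$ and put $m=\lfloor aT\rfloor$. Without the conditioning, Donsker's theorem and (9) show that $(X^\perp_{\lfloor rT\rfloor}/\sqrt k)_{r\le a}$ converges to a Brownian motion $\mathsf B$ with covariance $\Sigma$.

On $\{\mathcal N\ge m\}$, the conditioned law of the first $m$ steps has density $\pi(y-X_m)/\pi(y)$ with respect to the unconditioned law. By (11) and (12), this density converges in law, jointly with the path, to
$$(1-a)^{-(d-1)/2}\exp\Bigl(-\frac{\mathsf B_a\cdot\Sigma^{-1}\mathsf B_a}{2(1-a)}\Bigr).$$
This is the density of the Brownian bridge on $[0,a]$ with respect to Brownian motion. It has mean one, and the approximating densities have mean at most one, so they are uniformly integrable. The conditioned path therefore converges to the bridge on $[0,a]$.

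Finally, reversing the order of the $\mathcal N$ steps preserves the conditioned law. Apply the convergence just proved to the reversed walk. It shows that $\max_{aT\le m\le\mathcal N}|X_m^\perp|/\sqrt k$ tends to zero in probability as $k\to\infty$ and then $a\uparrow1$. This gives convergence on the whole interval. ∎
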